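# Spectral Crossover of the Quantum Superexponential Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-amplitude behaviour of the ratio of consecutive level spacings of the superexponential oscillator, which has so far been studied numerically. The result is uniform in every compact energy range inside the well, including the transition energy. Below the transition the ratio is governed by the classical period. Above it an explicit oscillatory term appears, which accounts for the apparently irregular fluctuations and implies an arcsine law for them. In a shrinking window around the transition the ratio follows the product Ai·Bi of the two Airy functions. This gives the width of the crossover, its shape and the sharp size of the largest deviation from local equidistance.

## I. Introduction

Oscillators are among the basic models of bound motion, and their level spacings give direct information on the confining potential. In a smooth well the semiclassical spacing is set by the classical period and varies slowly from level to level. A single point at which the potential is not smooth can change this, because it reflects a small part of the wave.

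The self-interacting superexponential oscillator (SSO), with potential $\alpha|x|^x$, has such a point at $x=0$, where its slope diverges logarithmically. Schmelcher found a crossover of the classical period near the corresponding transition energy [1]. His numerical study of the quantum problem [2] showed that the ratio of consecutive spacings is nearly constant below this energy and oscillates irregularly above it. Reference [3] extended the data below the transition to further amplitudes. Neither work gives a formula for these effects.

Reflection at non-smooth points has been studied in other settings. Berry computed the amplitude for a jump in a derivative [4], and Demanet and Lafitte treated fractional singularities [5]. Gannot and Wunsch described propagation for conormal potentials [6]. Wunsch, Yang and Zou proved a trace formula for reflected orbits when a derivative of order at least two jumps [7]; they also describe Zou's related calculation for one-dimensional "bathtub" potentials. Quantization rules are known for jumps inside a well [8] and for power singularities at an endpoint [9]. These works lead one to expect an oscillatory term at a fixed energy above the transition, and we claim no novelty for that mechanism. They do not give the spacing ratio when a turning point passes through an interior singularity, which is what happens at the transition of the SSO.

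What replaces the scaling behaviour at the transition? How wide is the crossover, and what law governs the oscillations? We answer these questions with a theorem that covers both sides of the transition and the passage between them.

Section II introduces the model and its classical action. Section III states the spectral results. Section IV constructs an exact quantization condition, whose asymptotics in Section V complete the proof. Section VI contains our conclusions, and Appendix A collects auxiliary facts.

## II. The superexponential oscillator

We set $\hbar=m=1$ and divide the Hamiltonian by $\alpha$. The Schrödinger equation becomes

$$-h^2u''+Vu=Eu,\qquad h=(2\alpha)^{-1/2}. \tag{1}$$

As in Ref. [2], $V(x)=|x|^x$ for $x\ge-1/e$, and $V$ is continued as a constant to the left of its maximum at $-1/e$. The bound states $E_0<E_1<\dots$ lie between $E_{\min}=e^{-1/e}$ and $E_{\max}=e^{1/e}$. The transition energy is $V(0)=1$. We study the scaled spacing

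$$R_n=\frac{E_{n+1}-E_n}{E_n-E_{n-1}},$$

which does not depend on the origin or unit of energy.

Let $a(E)<b(E)$ be the turning points. Define

$$S(E)=\int_a^b\sqrt{E-V}\,dx,\qquad \sigma=S',$$

and, for $E>1$,

$$S_-(E)=\int_a^0\sqrt{E-V}\,dx,\qquad \tau=S_-'.$$

The classical period is proportional to $\sigma$, and $\tau/\sigma$ is the fraction of it spent in $x<0$. We write

$$\varepsilon=E-1,\qquad l(t)=\ln(1/t),\qquad w(\varepsilon)=|\varepsilon|^{-1/2}\,l(|\varepsilon|)^{-2}.$$

The action is analytic for $E\ne1$. We show in Section V A and Appendix A that $\sigma$ is continuous at $E=1$ and that, as $\varepsilon\to0$,

$$S''=w(\varepsilon)\left[-\frac\pi2\mathbf 1_{\varepsilon<0}+o(1)\right],\qquad \tau\sim\frac{\varepsilon^{1/2}}{l(\varepsilon)}\quad(\varepsilon>0). \tag{2}$$

The quantum crossover takes place on the energy scale $\mu$ defined by

$$L=\tfrac23\ln(1/h),\qquad \mu=(hL)^{2/3},\qquad \lambda=\varepsilon/\mu .$$

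## III. Spectral analysis of the SSO

**Theorem.** Let $J\subset(E_{\min},E_{\max})$ be a compact interval, and let $h\to0$ with $E_n\in J$. All energy-dependent quantities below are evaluated at $E_n$. Then $E_{n+1}-E_n\sim\pi h/\sigma$, and the following hold.

(a) If $\lambda$ stays bounded,

$$R_n-1=\frac{\pi^3}{\sigma(1)^2}\,\frac{h^{2/3}}{L^{7/3}}\Big[\mathrm{Ai}(-\lambda)\,\mathrm{Bi}(-\lambda)+o(1)\Big]. \tag{3}$$

(b) If $|\lambda|\to\infty$, however slowly,

$$R_n-1=-\frac{\pi hS''}{\sigma^2}+\mathbf 1_{\varepsilon>0}\,\frac{h}{2\varepsilon^{3/2}}\sin^2\!\Big(\frac{\pi\tau}{\sigma}\Big)\cos\frac{2S_-}{h}+o\big(hw(\varepsilon)\big). \tag{4}$$

These statements hold along every such sequence. They are therefore uniform, and no intermediate regime is left out. At a fixed distance from the transition the error in (4) is $o(h)$.

Let us first look below the transition, where only the first term of (4) is present. It is the energy derivative of the semiclassical spacing $\pi h/\sigma$. With $\xi=ex-1$,

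$$V-E_{\min}=\frac{E_{\min}}{e}\left[\frac{\xi^2}{2}-\frac{\xi^3}{6}+\Big(\frac1{12}+\frac1{8e}\Big)\xi^4+\dots\right].$$

The standard anharmonic frequency shift [10] then gives

$$\lim_{E\downarrow E_{\min}}\Big(-\frac{\pi hS''}{\sigma^2}\Big)=\frac{e+9}{24}\,e^{(1+1/e)/2}\,\alpha^{-1/2}\approx0.968\,\alpha^{-1/2}.$$

For $\alpha=4\cdot10^3,\ 10^4,\ 10^5$ this equals $0.015,\ 0.010,\ 0.003$. These agree with the plateau values $R_n\approx1.015,\ 1.01,\ 1.003$ reported in Refs. [2,3]. By (2), however, the plateau cannot extend up to the transition when $\alpha$ is very large. Instead a peak develops.

**Corollary 1.** If $1$ is an interior point of $J$, then

$$\max_{E_n\in J}|R_n-1|\sim\frac{\pi^3}{3^{5/6}\,\Gamma(2/3)^2\,\sigma(1)^2}\,\frac{h^{2/3}}{L^{7/3}},$$

and the maximum is attained at $E_n=1+o(\mu)$.

*Proof.* By (2) and (4), levels with $|\lambda|\ge\Lambda$ contribute at most $C\Lambda^{-1/2}h^{2/3}L^{-7/3}+Ch$ when $\Lambda$ is large. In the remaining window the step in $\lambda$ is $O(h/\mu)\to0$. So (3) reduces the claim to the fact that $|\mathrm{Ai}\,\mathrm{Bi}|$ has its unique maximum $3^{-5/6}\Gamma(2/3)^{-2}$ at zero (Appendix A). ∎

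Above the transition, (3) changes sign at the zeros of $\mathrm{Bi}(-\lambda)$ and $\mathrm{Ai}(-\lambda)$. These oscillations continue into the cosine in (4). At fixed energy that term has the same order $h$ as the smooth term, so it is prominent in $R_n$ although it hardly affects the spacing itself. Its phase advances by $2\pi\tau/\sigma$ per level, and the drift of this increment produces the irregular appearance.

**Corollary 2.** Let $J\subset(1,E_{\max})$ be a nondegenerate compact interval. As $h\to0$, the empirical distribution of

$$\frac{2\varepsilon^{3/2}}{h\sin^2(\pi\tau/\sigma)}\Big(R_n-1+\frac{\pi hS''}{\sigma^2}\Big),\qquad E_n\in J,$$

converges to the arcsine law $ds/(\pi\sqrt{1-s^2})$ on $(-1,1)$.

*Proof.* Lemma 3 of Appendix A gives $S(E_n)=\pi h(n+\frac12)+o(h)$. By (4), the displayed quantity is therefore $\cos\psi(n+\frac12)+o(1)$, where

$$\psi(\nu)=\frac2h\,S_-\big(S^{-1}(\pi h\nu)\big).$$

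We have $\psi'=2\pi\tau/\sigma$ and $\psi''=(2\pi^2h/\sigma)(\tau/\sigma)'$. The function $\tau/\sigma$ is analytic and positive, and it tends to zero as $E\downarrow1$. Its derivative thus has finitely many zeros in $J$.

Outside small neighbourhoods of these zeros, $|\psi''|\asymp h$. There van der Corput's second-derivative estimate [11] gives $\sum_n e^{ik\psi(n+1/2)}=O(h^{-1/2})$ for each integer $k\ne0$. The number of levels is of order $1/h$, and the omitted fraction can be made arbitrarily small. By Weyl's criterion the phases are equidistributed modulo $2\pi$. ∎

## IV. An exact quantization condition

The ratio $R_n$ involves a second difference of eigenvalues, so we need a quantization condition that can be differentiated twice. We obtain one by evaluating the solutions at a complex point. The construction is local near an arbitrary energy $\bar E\in(E_{\min},E_{\max})$.

### A. Progressive paths

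The following is a Riccati form of the Liouville–Green estimate [12].

**Lemma 1.** Let $x(t)$ be a piecewise smooth path, parametrized by arclength, on which $Q$ is absolutely continuous and nonzero. Suppose a continuous root $q=\sqrt Q$ satisfies $\mathrm{Re}(q\dot x)\ge c|q|$, with $0<c\le1$. Let $h^2v''=Qv$, write $hv'/v=q(1+f)$, and put $\Phi(t)=h^{-1}\int_0^t|q|$. If

$$B(t)=|f(0)|e^{-c\Phi(t)}+\int_0^t\Big|\frac{\dot Q}{Q}\Big|e^{-c[\Phi(t)-\Phi(s)]}\,ds<c$$

for all $t$, then $v$ has no zero on the path and $|f|\le B$.

*Proof.* The Riccati equation reads

$$\dot f=-\frac{q\dot x}{h}(2+f)f-\frac{\dot Q}{2Q}(1+f).$$

As long as $|f|\le c$, it gives $d|f|/dt\le-c|q||f|/h+|\dot Q/Q|$. Integration yields $|f|\le B<c$, so the bound persists. ∎

We call such a path progressive. On a smooth piece this means $Q\dot x^2\notin(-\infty,0]$. Suppose a fixed path is progressive for $Q=V-\bar E$, that $\dot Q$ is at worst logarithmically singular, and that $f(0)=o(1)$. Then $f=o(1)$ throughout, and

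$$h\ln\frac{v(\text{end})}{v(\text{start})}=\int q\,dx+o(1) \tag{5}$$

uniformly for $E$ in a fixed complex disc about $\bar E$. By Cauchy's estimates, (5) may be differentiated in $E$.

### B. The phase function

The two halves of $V$ continue into the upper half-plane as

$$V_R=e^{x\ln x},\qquad V_L=e^{x\ln(-x)}=V_Re^{-i\pi x}.$$

For small $x$ with $\mathrm{Im}\,x\ge0$, for $j=L,R$ and with $l=l(|x|)$,

$$V_j-1=-xl\,[1+O(1/l)],\quad V_j'=-l\,[1+O(1/l)],\quad V_R-V_L=i\pi x\,[1+O(|x|l)]. \tag{6}$$

Fix a small $r>0$. Put $x_*=1/e+ir$ if $\bar E<1$, and $x_*=re^{i\pi/3}$ if $\bar E\ge1$. We construct progressive paths $\gamma_-$ from $-1/e$ to $x_*$ and $\gamma_+$ from $2$ to $x_*$. Off the real axis we use $V_L$ on $\gamma_-$ when $\bar E\ge1$, and $V_R$ in all other cases.

Each path first follows the real axis. If $\bar E<1$, both do so as far as $1/e$. If $\bar E\ge1$, $\gamma_-$ does so as far as $-r$ and $\gamma_+$ as far as $r$. Near its classically allowed portion we lift the path to $x=t+i\kappa\chi(t)$. Here $\chi=e^{\beta t}$ for $\gamma_-$ and $\chi=e^{-\beta t}$ for $\gamma_+$, cut off smoothly in the forbidden region and away from $0$. Then

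$$Q(x)\,(dx/dt)^2=Q(t)+i\kappa(\chi Q'+2\chi'Q)+O(\kappa^2).$$

The turning points are simple. For large $\beta$, the bracket is therefore negative on the allowed portion of $\gamma_-$ and positive on that of $\gamma_+$. For small $\kappa$ both paths are progressive, with $q\approx-i\sqrt{\bar E-V}$ over the allowed region.

We finish each path with a straight segment to $x_*$. Up to small errors, $\arg(Q\dot x^2)$ takes the following values on these segments.

| | $\gamma_-$ | $\gamma_+$ |
|---|---|---|
| $\bar E<1$ | $0$ | $0$ |
| $\bar E=1$ | in $[-\pi/3,\pi/3]$ | in $[\pi/3,2\pi/3]$ |
| $\bar E>1$ | $-2\pi/3$ | $\pi/3$ |

The segments are thus progressive. On all of them $\arg q\in[-\pi/2,0]$ up to small errors, so the roots agree at the corners. Write $q_*=\sqrt{V_R(x_*)-E}$ for this branch.

Let $u_\pm$ be the solutions of (1) that decay at $\pm\infty$, normalized by $u_-(-1/e)=u_+(2)=1$. They start $\gamma_\pm$ with $f(0)=o(1)$. For $u_-$ this is exact, and for $u_+$ it is the usual Liouville–Green estimate on $[2,\infty)$ [12]. Continuing solutions from the positive axis to $x_*$, define

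$$\mathcal Bv=hv'(x_*)+q_*v(x_*),\qquad D_\pm=\mathcal Bu_\pm,\qquad \Theta=\mathrm{Im}(\ln D_+-\ln D_-).$$

For real $E$ near $\bar E$ and small $h$, the map $\mathcal B$ is injective on real solutions. To see this, suppose $\mathcal Bv=0$ with $v\ne0$. The vertical segment from $x_*$ down to the real axis is progressive for the root $-q$, and $f(0)=0$. At its foot Lemma 1 gives $hv'/v=i\sqrt{E-V}\,[1+o(1)]$, so $v$ is not real.

Hence $D_\pm\ne0$, and $u_\pm$ are proportional precisely when $D_+/D_-$ is real. The exact quantization condition is

$$\Theta(E)\in\pi\mathbb Z. \tag{7}$$

Put $A=\int_{\gamma_-}q\,dx-\int_{\gamma_+}q\,dx$, which is analytic near $\bar E$. If $\bar E<1$, Eq. (5) gives $h(\ln D_--\ln D_+)=A+o(1)$. Deforming the paths onto the real axis gives $-\mathrm{Im}\,A=S$ for real $E$. Thus

$$h\Theta'=\sigma+o(1),\qquad h\Theta''=S''+o(1)\qquad(\bar E<1). \tag{8}$$

### C. Separating the singularity

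From now on $\bar E\ge1$. Continue $u_-$ from the *negative* axis to $x_*$, using $V_L$, and let $D_L$ be the result of applying $\mathcal B$ to this continuation. The path $\gamma_-$ avoids the singularity, so (5) gives

$$h(\ln D_L-\ln D_+)=A+o(1) \tag{9}$$

in a fixed complex disc, even when $\bar E=1$.

The two continuations of $u_-$ have the same Cauchy data at $0$. We compare them along the ray $x=te^{i\pi/3}$, $0\le t\le r$. Let $\phi_j$ solve (1) there with potential $V_j$, with $\phi_j(x_*)=1$ and $h\phi_j'(x_*)=-q_*$. Define

$$k_j=-h\phi_j'/\phi_j,\qquad \delta=k_R-k_L,\qquad m=hu_-'(0)/u_-(0).$$

Section V shows that the $\phi_j$ have no zeros at the energies used. Constancy of the Wronskian gives

$$D_-=\phi_R(0)\,[hu_-'(0)+k_R(0)u_-(0)],$$

and likewise for $D_L$ with $\phi_L$ and $k_L$. Therefore

$$\frac{D_-}{D_L}=e^{N}(1+Z),\qquad N=\frac1h\int_0^{x_*}\delta\,dx,\qquad Z=\frac{\delta(0)}{m+k_L(0)}. \tag{10}$$

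Subtracting the Riccati equations $-hk_j'+k_j^2=V_j-E$ and using $\delta(x_*)=0$, we obtain

$$\delta(x)=\frac1h\int_x^{x_*}(V_R-V_L)(x')\,\exp\Big[-\frac1h\int_x^{x'}(k_R+k_L)\Big]dx'. \tag{11}$$

The classical counterpart of $hN$ is

$$N_0=\int_0^{x_*}(q_R-q_L)\,dx,\qquad q_j=\sqrt{V_j-E}.$$

For real $E$, deform each of $\gamma_\pm$ onto the real axis followed by the ray. No zero of $V_j-E$ is crossed. In the thin strips along the axis, the only zeros are the real turning points. In the triangles $(-r,0,x_*)$ and $(0,r,x_*)$ we have $\mathrm{Im}\,V_L<0$ and $\mathrm{Im}\,V_R<0$, respectively, off the axis. The ray integrals cancel against $N_0$, leaving

$$S=-\mathrm{Im}(A+N_0). \tag{12}$$

## V. Asymptotics of the phase function

By compactness it suffices to consider sequences $h\to0$, $E\to\bar E$ of two kinds. In the *outer* case $|\lambda|\to\infty$, and we set $d=|\varepsilon|$ and $\rho=d/l(d)$. In the *inner* case $\lambda$ converges, and we set $d=\mu$ and $\rho=\mu/L$. In both cases $h/\sqrt d\le C\rho$, and in the outer case $h/\sqrt d=o(\rho)$.

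### A. Estimates along the ray

For a real energy $1+\varepsilon$, put $X(t)=|\varepsilon|+t\,l(t)$, which increases with $t$. By (6), on the ray,

$$e^{2\pi i/3}(V_j-E)=-\varepsilon e^{2\pi i/3}+t\,l(t)\,[1+O(1/l(t))].$$

Up to a small error, the argument of this expression lies in $[-\pi/3,2\pi/3]$. Consequently

$$|V_j-E|\asymp X,\qquad \mathrm{Re}(q_je^{i\pi/3})\ge|q_j|/3.$$

These bounds remain valid on $[t,r]$ for complex $E$ in the disc $|E-1-\varepsilon|\le c_0X(t)$, with $c_0$ small.

Apply Lemma 1 from $x_*$ towards $0$. The initial deviation is $O(1/l(r))$. With $X=X(t)$, the integral in $B$ is at most

$$\frac CX\int_0^r l(s)\,e^{-c\sqrt X s/h}\,ds\le\frac{Ch\ln(1/h)}{X^{3/2}}.$$

So there is a constant $\Lambda_0$ such that, whenever $X(t)\ge\Lambda_0\mu$, throughout the disc

$$\Big|\frac{k_j}{q_j}-1\Big|\le C\Big(\frac\mu X\Big)^{3/2}+\frac{C}{l(r)}e^{-c\sqrt X(r-t)/h}\le\frac16. \tag{13}$$

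Inserting this in (11) and using Cauchy's estimates gives

$$|\partial_E^{\,p}\delta|\le C\big(t+h/\sqrt X\big)X^{-1/2-p},\qquad p=0,1,2. \tag{14}$$

For $t\ge\rho$ we have $l(t)\ge l(\rho)/[1+\ln(t/\rho)]$. Hence $X\ge c\,d\,(1+t/\rho)^{9/10}$ wherever (13) applies, and

$$|\partial_E^2\delta|\le C\rho\,d^{-5/2}(1+t/\rho)^{-5/4}. \tag{15}$$

This bound is integrable in $t/\rho$.

Now suppose $X(t)/\mu\to\infty$ and $t$ stays away from $r$. On the decay length $h/\sqrt X$ of the exponential in (11), the $k_j$ equal $q_j(x)[1+o(1)]$. Evaluating the integral with (6) yields, uniformly in the disc,

$$\delta(x)=(q_R-q_L)[1+o(1)]+O(h/X),\qquad \delta(0)=-\frac{i\pi h}{4(E-1)}[1+o(1)]. \tag{16}$$

The second formula refers to the outer case, where (13) holds down to $t=0$.

In the outer case the term $h/X$ is negligible at each fixed value of $t/\rho>0$. The derivative $\partial_E^2(q_R-q_L)$ also obeys (15). Dominated convergence in $t/\rho$, together with $\rho^2d^{-5/2}=w$, gives

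$$hN''=N_0''+o(w)\qquad\text{(outer case)}. \tag{17}$$

For the first derivative we use dominated convergence in $t$. In (14) the term $tX^{-3/2}$ is $O(t^{-1/2})$, and $\int hX^{-2}dt=O(h\rho/d^2)\to0$. Therefore

$$hN'=N_0'+o(1). \tag{18}$$

This also holds in the inner case. The segment not covered by (13) has length $O(\rho)$, and Section V D shows that $\partial_E\delta=O(\mu^{-1/2}/L)$ there.

The majorant $Ct^{-1/2}$ also shows that $N_0'$ is continuous at $E=1$. By (12), so is $\sigma$. Finally, as $\varepsilon\to0^\pm$, the substitution $x=\rho y$ gives

$$\frac{N_0''}{w}\to\frac{3\pi i}{8}\int_0^{\infty e^{i\pi/3}}y\,(\mp1-y)^{-5/2}dy=\begin{cases}-\pi/2,&\varepsilon>0,\\ i\pi/2,&\varepsilon<0.\end{cases}$$

Here we rotated the contour to the positive or negative axis and used $\int_0^\infty y(1+y)^{-5/2}dy=4/3$. With (12), this proves the first part of (2).

It remains to estimate $Z$ in the outer case and to treat the inner case.

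### B. Below the transition

Let $\lambda\to-\infty$. Since $V\ge1$ on the negative axis, integration by parts gives

$$\mathrm{Re}\,m\;|u_-(0)|^2=\int_{-\infty}^0\big[h|u_-'|^2+h^{-1}(V-\mathrm{Re}\,E)|u_-|^2\big]dx>0$$

for $\mathrm{Re}\,E<1$. By (13), $\mathrm{Re}\,k_L(0)\ge c|\varepsilon|^{1/2}$. Equation (16) then shows that $Z=O(h|\varepsilon|^{-3/2})=o(1)$ in a disc of radius $c_0|\varepsilon|$. Cauchy's estimates give

$$h[\ln(1+Z)]'=o(1),\qquad h[\ln(1+Z)]''=O(h^2|\varepsilon|^{-7/2})=o(w). \tag{19}$$

### C. Above the transition

Let $\lambda\to+\infty$, and put $\vartheta=S_-/h+\pi/4$ at the energy $1+\varepsilon$. Pass to a subsequence along which $\vartheta$ converges modulo $\pi$. We vary the energy as $E=1+\varepsilon+hz/\tau$, noting that $h/\tau=o(\varepsilon)$.

By Lemma 3, $m/\sqrt\varepsilon$ approaches $\cot(\vartheta+z)$ for real $z$. Lemma 2 extends this convergence to a complex neighbourhood of $z=0$. Now use $k_L(0)\sim-i\sqrt\varepsilon$, Eq. (16), and the identity $(\cot\theta-i)^{-1}=(e^{2i\theta}-1)/(2i)$. They give

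$$Z=-\frac{\pi h}{8\varepsilon^{3/2}}\Big[e^{2i(\vartheta+z)}-1+o(1)\Big]$$

uniformly in that neighbourhood. In particular $Z=o(1)$. Differentiating at $z=0$ and using $\tau^2\varepsilon^{-3/2}=O(w)$, we find

$$h[\ln(1+Z)]'=o(1),\qquad h\,\mathrm{Im}[\ln(1+Z)]''=\frac{\pi\tau^2}{2\varepsilon^{3/2}}\cos\frac{2S_-}{h}+o(w). \tag{20}$$

Combining (8)–(10), (12) and (17)–(20), we have in every outer case

$$h\Theta'=\sigma+o(1),\qquad h\Theta''=S''-\mathbf 1_{\varepsilon>0}\frac{\pi\tau^2}{2\varepsilon^{3/2}}\cos\frac{2S_-}{h}+o(w). \tag{21}$$

### D. The crossover window

In the inner case put $x=\rho y$ and $E=1+\mu\lambda$, and allow $\lambda$ to vary in a small complex disc about its real limit. Since $\rho^2\mu=h^2$ and $l(\rho)\sim L$, Eq. (1) tends locally uniformly to $v''=-(y+\lambda)v$. Two solutions of this equation are

$$U=\mathrm{Ai}(-y-\lambda),\qquad W=\mathrm{Bi}(-y-\lambda)+i\,\mathrm{Ai}(-y-\lambda),$$

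and $U'W-UW'=1/\pi$.

The function $W$ is proportional to $\mathrm{Ai}\big(-(y+\lambda)e^{2\pi i/3}\big)$ [13]. It therefore decays along the ray. It has no zero there, because the zeros of Ai are negative real numbers.

By (13), every subsequential limit of a suitably normalized $\phi_j$ decays along the ray, and so is a multiple of $W$. Hence $k_j/\sqrt\mu\to K=-W'/W$. Dominated convergence in (11) gives

$$\frac{L\delta}{\sqrt\mu}\to\delta_*(y)=\frac{i\pi}{W(y)^2}\int_y^{\infty e^{i\pi/3}}y'\,W(y')^2\,dy'.$$

The convergence is locally uniform in $y$ and $\lambda$, so it extends to $\lambda$-derivatives. Using (15) for large $|y|$, we obtain

$$L\mu^2N''\to\int_0^{\infty e^{i\pi/3}}\partial_\lambda^2\delta_*\,dy. \tag{22}$$

For real $\lambda$, the function $u_-$ is positive and increasing in the left forbidden region. Its normalized limit on $y\le0$ must therefore be a multiple of $U$, and $m/\sqrt\mu\to U'(0)/U(0)$. Lemma 2 extends this to complex $\lambda$. With $G=\pi UW$ we have $1/G=U'/U+K$, so

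$$LZ\to\delta_*(0)\,G(0), \tag{23}$$

together with all $\lambda$-derivatives.

The two contributions (22) and (23) combine exactly. From $\delta_*'=2K\delta_*-i\pi y$ and $G'=1-2KG$ we get $(\delta_*G)'=\delta_*-i\pi yG$. For any point $Y$ on the ray this gives

$$\int_0^Y\delta_*\,dy+\delta_*(0)G(0)=\delta_*(Y)G(Y)+i\pi\int_0^YyG\,dy .$$

Differentiate twice in $\lambda$ and let $Y\to\infty$. The function $G$ depends only on $y+\lambda$, and the Airy asymptotics give $G^{(p)}=O(|y|^{-1/2-p})$ on the ray. By (14), $\partial_\lambda^p\delta_*=O(|y|^{1/2-p})$. The boundary term therefore disappears, and

$$L\mu^2[N+\ln(1+Z)]''\to i\pi\int_0^{\infty e^{i\pi/3}}yG''\,dy=i\pi\,G(0).$$

The regular part (9) contributes only $O(1/h)=o(1/(L\mu^2))$ to $\Theta''$. Also $hZ'=O(h/(L\mu))\to0$. Taking imaginary parts, and using (12) and (18) for the first derivative, we arrive at

$$h\Theta'=\sigma+o(1),\qquad \Theta''=-\frac{\pi^2}{L\mu^2}\Big[\mathrm{Ai}(-\lambda)\mathrm{Bi}(-\lambda)+o(1)\Big]. \tag{24}$$

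### E. From the phase to the spacings

Equations (21) and (24) hold along all sequences, so $h\Theta'\to\sigma>0$ uniformly near $\bar E$. By (7), consecutive eigenvalues correspond to consecutive multiples of $\pi$, and $E_{n+1}-E_n\sim\pi h/\sigma$.

Let $\mathcal E(s)$ be defined by $\Theta(\mathcal E(s))=\Theta(E_n)+s$. Then $\mathcal E''=-\Theta''/\Theta'^3$, and

$$E_{n+1}-2E_n+E_{n-1}=\int_{-\pi}^{\pi}(\pi-|s|)\,\mathcal E''(s)\,ds .$$

Dividing by $E_n-E_{n-1}$ gives

$$R_n-1=-\frac{h^2}{\pi\sigma^2}\int_{-\pi}^{\pi}(\pi-|s|)\,\Theta''(\mathcal E(s))\,[1+o(1)]\,ds. \tag{25}$$

The energy varies by only $O(h)=o(\mu)$ in this integral. In the inner case, inserting (24) gives (3).

In the outer case $S''$ and $\tau^2\varepsilon^{-3/2}$ vary by $o(w)$, by (2) and continuity. The phase $2S_-/h$ increases by $2\tau s/\sigma+o(1)$. Insert (21) into (25) and use

$$\int_{-\pi}^{\pi}(\pi-|s|)\cos\Big(\theta+\frac{2\tau s}{\sigma}\Big)ds=\frac{\sigma^2}{\tau^2}\sin^2\!\Big(\frac{\pi\tau}{\sigma}\Big)\cos\theta .$$

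This gives (4) and completes the proof of the theorem. ∎

## VI. Conclusions and outlook

We have determined the scaled spacing of the SSO at large amplitude on both sides of the transition and through it. The scaling factor seen at low energies is the energy derivative of the semiclassical spacing. The fluctuations at higher energies come from reflection at $x=0$, and their amplitude, phase and limiting distribution are explicit.

The two regimes are joined by the profile $\mathrm{Ai}(-\lambda)\mathrm{Bi}(-\lambda)$. In units of $\alpha$, the window has a width of order $\alpha^{-1/3}(\ln\alpha)^{2/3}$. Inside it $R_n-1$ reaches the order $\alpha^{-1/3}(\ln\alpha)^{-7/3}$, which asymptotically exceeds its order $\alpha^{-1/2}$ at fixed energies away from the transition.

The theorem is asymptotic and gives no rate of convergence. At $\alpha=10^4$ one has only $L\approx3.3$, so (3) should not be expected to be quantitatively accurate there. The immediate vicinities of the well bottom and of the continuum threshold are not covered. Natural next steps are the logarithmic corrections to (3) and the corresponding crossover in the moments of the excited states.

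## Appendix A: Some auxiliary facts

**Continuation of the Weyl function.** The function $m(E)$ is meromorphic off $[E_{\max},\infty)$ and real on the real axis below $E_{\max}$. Integration by parts shows that $-m$ maps the upper half-plane to itself, so it is a Herglotz function. Convergence of $m$ is understood on the Riemann sphere.

**Lemma 2.** Let $M_j$ be Herglotz functions that continue meromorphically, with real values, across an open real interval. Suppose they converge locally uniformly on that interval to a meromorphic function $M$. Then they converge uniformly in a complex neighbourhood of each point $z_0$ of the interval.

*Proof.* Replacing $M_j$ by $-1/M_j$ if necessary, we may assume $|M_j|\le C$ on $[z_0-2c,z_0+2c]$. The Herglotz representation [14] gives

$$\frac{M_j(z)-M_j(z_0)}{z-z_0}=\beta_j+\int\frac{d\nu_j(t)}{(t-z)(t-z_0)},$$

where $\beta_j\ge0$ and $\nu_j$ is a positive measure supported in $|t-z_0|\ge2c$. For $|z-z_0|\le c$, the ratio $|t-z_0|/|t-z|$ lies in $[2/3,2]$. Taking $z=z_0+c$ shows $M_j'(z_0)\le3C/c$. Hence $|M_j(z)-M_j(z_0)|\le6C$ in the disc, and Vitali's theorem applies. ∎

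**The phase at the singular point.** In the allowed region put $p=\sqrt{E-V}$, and define the Prüfer angle by $\cot\theta=hu_-'/(pu_-)$. We fix the branch by starting in $(0,\pi/2)$ just to the right of the turning point $a$.

**Lemma 3.** If $E\in J$ and $\lambda\to+\infty$, then $\theta(0)=S_-/h+\pi/4+o(1)$. On compact subsets of $(1,E_{\max})$, moreover, $S(E_n)=\pi h(n+\frac12)+o(h)$.

*Proof.* Put $x=|a|y$. As $\varepsilon\to0$ we have $|a|\sim\varepsilon/l(\varepsilon)$ and $(V-E)/\varepsilon\to-(1+y)$. The convergence is uniform on bounded subsets of $y\le0$, and holds with all derivatives on compact subsets of $y<0$. It also gives $\tau\sim|a|/\sqrt\varepsilon$, which is the second part of (2).

For small fixed $c,c'>0$, the rescaled potentials thus form a precompact family of smooth functions on $[-1-c,-c']$, with one simple zero at $y=-1$. The effective semiclassical parameter $h/(|a|\sqrt\varepsilon)$ tends to zero. The turning-point theorem (Ref. [12], Chap. 11, Theorem 3.1) supplies solutions of Ai and Bi type, whose relative errors tend to zero uniformly over such a family.

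Since $u_-'/u_->0$ at $y=-1-c$, the Bi component of $u_-$ is exponentially small. Therefore

$$\theta=\frac1h\int_a^xp\,dx+\frac\pi4+o(1)\qquad\text{at }y=-c'.$$

On the remaining interval, $\theta'=p/h+(p'/2p)\sin2\theta$ and $p$ is monotone. The second term contributes at most $\frac12\ln[p(0)/p(-c'|a|)]$, which tends to zero with $c'$ uniformly. This proves the first statement.

For $E$ in a compact subset of $(1,E_{\max})$, the same argument applies to $u_+$ from the right. It gives the mirrored angle $(S-S_-)/h+\pi/4+o(1)$ at $x=0$. By Sturm's oscillation theorem, the two angles add up to $(n+1)\pi$ at $E_n$. ∎

**The maximum of the crossover profile.** The product $F(s)=\mathrm{Ai}(s)\mathrm{Bi}(s)$ satisfies

$$F'''=4sF'+2F,\qquad 2FF''-F'^2-4sF^2=-\pi^{-2},$$

with $F(0)=3^{-5/6}\Gamma(2/3)^{-2}$ and $F'(0)=F'(+\infty)=0$.

For $s>0$ we have $F>0$, and the first equation excludes a positive maximum of $F'$. So $F$ decreases there.

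Let $b_1<-1$ be the first zero of Bi. On $(b_1,0]$ we have $F>0$, and the second equation shows that every critical point is a strict local maximum. So $F$ increases on this interval.

For $s\le b_1$, the bound $\mathrm{Ai}^2+\mathrm{Bi}^2\le1/(\pi\sqrt{|s|})$ (Ref. [13], §9.8) gives $|F|<1/(2\pi)<F(0)$. Hence $|F|$ has its unique maximum at $s=0$.
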